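\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mH}{\mathcal{H}}
\newcommand{\cl}[1]{\overline{#1}}

\title{A short proof of the Zhao--Zhang theorem on cliques with prescribed intersection sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $L=\{\ell_1<\dots<\ell_s\}\subset[0,r-1]$ with $2\le s\le r-1$, let $\Psi_r(n,L)$ be the largest number of $r$-cliques in an $n$-vertex graph in which any two $r$-cliques meet in a number of vertices belonging to $L$. Zhao and Zhang proved that $\Psi_r(n,L)$ has order $n^s$ exactly when $\ell_1,\dots,\ell_s,r$ is an arithmetic progression, and in that case they found its value and the extremal structure for large $n$. We give a short proof of their theorem in full. Every case is derived from one elementary estimate on degrees, without sunflowers, F\"uredi's structure theorem or linear algebra. The only results quoted are the removal lemma for cliques and the Erd\H{o}s--Zykov theorem.
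\end{abstract}

\section{Introduction}

A generalized Tur\'an problem asks how many copies of one graph can occur in an $n$-vertex graph that avoids certain others; see Alon and Shikhelman~\cite{AS}. This note is about a problem of this kind, posed by Helliar and Liu~\cite{HL}, in which the cliques of the graph must obey an intersection condition from extremal set theory.

We first fix the notation. Write $[a,b]=\{a,\dots,b\}$ and $[b]=[1,b]$. An \emph{$r$-graph} is a family of $r$-element sets, which we call its \emph{members}; the word \emph{edge} is kept for graphs. For $L\subset[0,r-1]$, an $r$-graph is \emph{$L$-intersecting} if $|A\cap B|\in L$ for all distinct members $A,B$. The vertex sets of the $r$-cliques of a graph $G$ form an $r$-graph $\mH_G^r$, whose size is denoted by $N(K_r,G)$. We call $G$ \emph{$(K_r,L)$-intersecting} if $\mH_G^r$ is $L$-intersecting, and we put
\[
\Psi_r(n,L):=\max\{N(K_r,G): G\text{ is $(K_r,L)$-intersecting and }|V(G)|=n\}.
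\]

By a theorem of Deza, Erd\H{o}s and Frankl~\cite{DEF}, an $L$-intersecting $r$-graph on $n\ge n_0(r)$ vertices has at most $\prod_{\ell\in L}\frac{n-\ell}{r-\ell}$ members, so $\Psi_r(n,L)=O(n^{|L|})$. Helliar and Liu~\cite{HL} gained a factor $1-\frac1{3r}$ for cliques when $2\le|L|\le r-1$, and they solved the case $L=[t,r-1]$, $t\ge1$, for large $n$. On the other hand, the theorem of Ruzsa and Szemer\'edi~\cite{RS} says that $\Psi_3(n,\{0,1\})=o(n^2)$. Zhao and Zhang~\cite{ZZ} then determined when the order $n^{|L|}$ is attained.

Their result involves the following graph. Let $T(m,s)$ be the complete $s$-partite graph on $m$ vertices with classes as equal as possible, and let $t_s(m):=N(K_s,T(m,s))$ be the product of its class sizes. Suppose that $L=\{\ell_1,\ell_1+d,\dots,\ell_1+(s-1)d\}$ and $r=\ell_1+sd$, and set $m=\lfloor(n-\ell_1)/d\rfloor$. Replace each vertex of $T(m,s)$ by a copy of $K_d$ and each edge by a complete bipartite graph. Then add a copy of $K_{\ell_1}$ joined to all other vertices. The result is denoted by $G_{n,r,L}$.

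\begin{theorem}[Zhao--Zhang~{\cite[Theorem 1.3]{ZZ}}]\label{thm:main}
Fix $r\ge3$ and $L=\{\ell_1<\dots<\ell_s\}\subset[0,r-1]$ with $2\le s\le r-1$.
\begin{enumerate}[(1)]
\item Suppose that $\ell_1,\dots,\ell_s,r$ is not an arithmetic progression. Then $\Psi_r(n,L)=o(n^s)$. When $r-\ell_s=\ell_s-\ell_{s-1}$, the stronger bound $\Psi_r(n,L)=O(n^{s-1})$ holds.
\item Suppose that $\ell_1,\dots,\ell_s,r$ is an arithmetic progression with difference $d$. Then for $n>2^r(2r)^{s+1}$,
\[
\Psi_r(n,L)=t_s\left(\left\lfloor\frac{n-\ell_1}{d}\right\rfloor\right)=(1+o(1))\left(\frac{n-\ell_1}{r-\ell_1}\right)^s,
\]
and in every extremal graph the union of the copies of $K_r$ is isomorphic to $G_{n,r,L}$.
\end{enumerate}
\end{theorem}

The explicit threshold in (2) comes from the proof below. Uniqueness is stated in~\cite{ZZ} simply as uniqueness up to isomorphism. In general this must be read as ignoring vertices and edges that lie in no $K_r$. Remark~\ref{rem:unique} shows that the literal statement follows from (2) in every case in which it is true.

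The proof in~\cite{ZZ} treats the cases by different methods. Part (1) uses a sunflower analysis from~\cite{HL} for $L=\{0,\ell\}$, the clique version of the Ruzsa--Szemer\'edi theorem, a recursion obtained from F\"uredi's structure theorem~\cite{Fur}, and an intersection theorem modulo prime powers. Part (2) uses the Erd\H{o}s--Zykov theorem, with the atoms of Frankl and Tokushige~\cite{FT} for $d\ge2$, and it quotes~\cite{HL} for $d=1$. Both parts rely on the Deza--Erd\H{o}s--Frankl theorem. The later extensions to induced subgraphs~\cite{ZWZL} and to $t$-wise intersections~\cite{ZWL} follow the same route.

We work instead with the \emph{closure} of a set, the intersection of all members that contain it. One estimate on degrees shows that, above any set of size $\ell_i$ with $i<s$, the vertices of large degree fall into disjoint \emph{blocks} of size $\ell_{i+1}-\ell_i$. Contracting the blocks for $i=s-1$ gives the bound $o(n^s)$, and contracting them for $i=1$ gives the exact result for all $d$ at once. The bound $O(n^{s-1})$ follows by inspecting the closed subsets of a single member.

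Several ingredients have precedents. Lemma~\ref{lem:degree} is a crude form of the Deza--Erd\H{o}s--Frankl theorem, proved by a standard branching argument. Blocks take the place of both the sunflower cores of~\cite{HL} and the atoms of~\cite{FT}. Contracting such sets to an auxiliary graph is an idea from~\cite{HL,ZZ}, and our count in part (2) is a shortened form of the one in~\cite{ZZ}. The link between large $L$-intersecting families and perfect matroid designs, which lies behind Lemma~\ref{lem:regular}, goes back to Deza (see~\cite{Deza}); closure systems also appear in recent work of Kupavskii and Terekhov~\cite{KT}. The savings here come from taking closures in the whole family, so that no homogeneous subfamily has to be extracted, and from the direct argument in Case~2 of Section~\ref{subsec:one}.

\paragraph{Organization of the paper.}
Section~\ref{subsec:blocks} develops closures and blocks. The two parts of Theorem~\ref{thm:main} are deduced in Sections~\ref{subsec:one} and~\ref{subsec:two}. Section~\ref{sec:conclusion} contains a few comments and a question.

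\section{Counting the $r$-cliques of a $(K_r,L)$-intersecting graph}

Throughout, $r$ and $L$ are as in Theorem~\ref{thm:main}, and we set $\ell_0:=-1$ and $c:=r2^r$.

\subsection{Closures and blocks}\label{subsec:blocks}

Let $\mH$ be an $L$-intersecting $r$-graph on a set $V$ of $n\ge c$ vertices. For $X\subset V$, let $\deg(X)$ be the number of members containing $X$, and let the \emph{closure} $\cl X$ be their intersection, with $\cl X=V$ if there are none. The sets $X$ and $\cl X$ lie in the same members, and $X\subset Y$ implies $\cl X\subset\cl Y$. Call $X$ \emph{closed} if $\cl X=X$. Members, closures and intersections of closed sets are all closed.

\begin{lemma}\label{lem:degree}
Let $i\in[s]$ and $|X|>\ell_{i-1}$. Then $\deg(X)\le n^{s-i+1}$. If moreover $|\cl X|\ne\ell_i$, then $\deg(X)\le cn^{s-i}$.
\end{lemma}

\begin{proof}
We use downward induction on $i$. Every set with more than $\ell_i$ vertices has degree at most $n^{s-i}$. For $i=s$ this holds because two distinct members share at most $\ell_s$ vertices, and for $i<s$ it is the induction hypothesis.

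If $|\cl X|>\ell_i$, it follows that $\deg(X)=\deg(\cl X)\le n^{s-i}$. If $|\cl X|=\ell_i$, then each member containing $X$ contains $\cl X$ and a further vertex, so $\deg(X)\le n\cdot n^{s-i}$.

Now let $|\cl X|<\ell_i$. Any two members containing $X$, distinct or not, share at least $\ell_i$ vertices. Fix a member $F\supset X$. No $\ell_i$-subset $Y$ of $F$ lies in $\cl X$, so for each such $Y$ we can fix a member $F_Y\supset X$ with $Y\not\subset F_Y$. Every member $A\supset X$ contains one of these sets $Y$. Since $|A\cap F_Y|\ge\ell_i>|Y\cap F_Y|$, it also contains a vertex $y\in F_Y\setminus Y$. There are at most $2^rr=c$ sets $Y\cup\{y\}$, each of size $\ell_i+1$. Hence $\deg(X)\le cn^{s-i}\le n^{s-i+1}$.
\end{proof}

Let $I:=\cl\emptyset$ be the intersection of all members. The case $i=1$, $X=\emptyset$ of the lemma gives
\begin{equation}\label{eq:core}
|\mH|>cn^{s-1}\quad\Longrightarrow\quad|I|=\ell_1.
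\end{equation}

Let $i\in[s-1]$ and $|Z|=\ell_i$. A \emph{block over $Z$} is a set $B\subset V\setminus Z$ of size $\ell_{i+1}-\ell_i$ such that
\[
\cl{Z\cup\{x\}}=Z\cup B\qquad\text{for every }x\in B.
\]
By this definition, distinct blocks over $Z$ are disjoint, and a closed set containing $Z$ contains every block over $Z$ that it meets. Also, $Z\cup B$ is closed and differs from $V$, so it lies in some member.

\begin{lemma}\label{lem:block}
Let $i\in[s-1]$ and $|Z|=\ell_i$. If $x\in V\setminus Z$ lies in no block over $Z$, then $\deg(Z\cup\{x\})\le cn^{s-i-1}$.
\end{lemma}

\begin{proof}
Suppose that the degree is larger, and put $B=\cl{Z\cup\{x\}}\setminus Z$. Every $y\in B$ satisfies $\deg(Z\cup\{y\})\ge\deg(Z\cup\{x\})>cn^{s-i-1}$, so $|\cl{Z\cup\{y\}}|=\ell_{i+1}$ by Lemma~\ref{lem:degree}. This applies in particular to $y=x$. As $\cl{Z\cup\{y\}}\subset\cl{Z\cup\{x\}}$, the two closures are equal. Thus $B$ is a block containing $x$, a contradiction.
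\end{proof}

When $\mH=\mH_G^r$, let $G_Z$ be the graph whose vertices are the blocks over $Z$, two blocks being adjacent if they are completely joined in $G$. For each block $B$, the set $Z\cup B$ lies in a member and so is a clique of $G$. Therefore, for distinct blocks $B_1,\dots,B_q$,
\begin{equation}\label{eq:quotient}
\{B_1,\dots,B_q\}\text{ is a clique of }G_Z\quad\Longleftrightarrow\quad Z\cup B_1\cup\dots\cup B_q\text{ is a clique of }G.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main} (1)}\label{subsec:one}

Assume that $|I|=\ell_1$. We call $I$ the only \emph{$1$-flat}. For $i\in[s-1]$, an \emph{$(i+1)$-flat} is the union of an $i$-flat and a block over it. So each $i$-flat is a closed set of size $\ell_i$, and there are at most $n^{i-1}$ of them. A member $F$ is \emph{regular} if $F\setminus Z$ is a union of blocks over $Z$ for every $i\in[s-1]$ and every $i$-flat $Z\subset F$.

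\begin{lemma}\label{lem:regular}
At most $(s-1)cn^{s-1}$ members are not regular. Each regular member $F$ has the following properties.
\begin{enumerate}[(a)]
\item For $i\in[s]$, every set of fewer than $i$ vertices of $F$ lies in an $i$-flat contained in $F$.
\item Every closed proper subset of $F$ has its size in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
A member that is not regular contains, for some $i\in[s-1]$, an $i$-flat $Z$ and a vertex $x\notin Z$ in no block over $Z$. By Lemma~\ref{lem:block}, each value of $i$ accounts for at most $n^{i-1}\cdot n\cdot cn^{s-i-1}=cn^{s-1}$ such members.

For (a), start from $I$ and add a block inside $F$ to the current flat $i-1$ times. At each step take the block of a given vertex not yet covered, or any block inside $F$ if all the given vertices are covered.

For (b), let $Y\subsetneq F$ be closed. It lies in a member other than $F$, so $|Y|\le\ell_s$. Since $I\subset Y$, we can choose an $i$-flat $Z\subset Y$ with $i$ as large as possible. If $Y\ne Z$, then $i<s$, and $Y$ meets, hence contains, a block over $Z$. This contradicts the choice of $i$. So $|Y|=\ell_i$.
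\end{proof}

We use the removal lemma for cliques, due to Ruzsa and Szemer\'edi~\cite{RS} for $q=3$ and to Erd\H{o}s, Frankl and R\"odl~\cite{EFR} in general.

\begin{theorem}[\cite{RS,EFR}]\label{thm:removal}
For all $q\ge3$ and $\varepsilon>0$ there is $\delta>0$ such that every $n$-vertex graph with at most $\delta n^q$ copies of $K_q$ can be made $K_q$-free by deleting at most $\varepsilon n^2$ edges.
\end{theorem}

If the copies of $K_q$ in an $n$-vertex graph are edge-disjoint, then there are at most $n^2=o(n^q)$ of them, and deleting an edge destroys at most one. Hence
\begin{equation}\label{eq:RS}
\Psi_q(n,\{0,1\})=o(n^2)\qquad\text{for each fixed }q\ge3.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} (1)]
Let $G$ be a $(K_r,L)$-intersecting graph on $n\ge c$ vertices, and let $\mH=\mH_G^r$. We may assume that $|\mH|>(s-1)cn^{s-1}$, since otherwise both bounds hold. Then $|I|=\ell_1$ by~\eqref{eq:core}, and a regular member exists by Lemma~\ref{lem:regular}. Put $d=\ell_s-\ell_{s-1}$.

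\medskip\noindent\textbf{Case 1: $r-\ell_s\ne d$.}
By Lemma~\ref{lem:regular} (a), each regular member contains an $(s-1)$-flat $Z$, and so it is the union of $Z$ and $q:=(r-\ell_{s-1})/d$ blocks over $Z$. Thus $q$ is an integer. As $q>1$ and $q\ne2$, we have $q\ge3$.

By~\eqref{eq:quotient}, each regular member containing $Z$ comes from a $q$-clique of $G_Z$, and each $q$-clique of $G_Z$ gives a member of $\mH$. Two distinct $q$-cliques of $G_Z$ cannot share two blocks, for the corresponding members would share at least $\ell_{s-1}+2d>\ell_s$ vertices. So $N(K_q,G_Z)\le\Psi_q(n,\{0,1\})$. Summing over the at most $n^{s-2}$ choices of $Z$ and using~\eqref{eq:RS}, we get
\begin{equation}\label{eq:quant}
|\mH|\le n^{s-2}\,\Psi_q(n,\{0,1\})+(s-1)cn^{s-1}=o(n^s).
\end{equation}

\medskip\noindent\textbf{Case 2: $r-\ell_s=d$.}
We show that $\ell_1,\dots,\ell_s,r$ is an arithmetic progression, contrary to the hypothesis. Fix a regular member $F$, and let $Y_1,\dots,Y_k$ be the $s$-flats contained in $F$. The intersection of two of them is closed and has fewer than $\ell_s$ vertices. By Lemma~\ref{lem:regular} (b), it has at most $\ell_{s-1}=r-2d$ vertices. This means that the $d$-element sets $F\setminus Y_1,\dots,F\setminus Y_k$ are pairwise disjoint.

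Choosing one vertex from each of these sets gives a $k$-subset of $F$ that lies in no $Y_j$, so $k\ge s$ by Lemma~\ref{lem:regular} (a). For every $j\in[s]$, the closed set $Y_1\cap\dots\cap Y_j$ has size $r-jd$, and this number belongs to $L$ by Lemma~\ref{lem:regular} (b). Since $|L|=s$, we conclude that $L=\{r-sd,\dots,r-d\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (2)}\label{subsec:two}

Here we need only the blocks over $I$ and the following extension of Tur\'an's theorem.

\begin{theorem}[Erd\H{o}s~\cite{Erd}, Zykov~\cite{Zyk}]\label{thm:EZ}
Let $s\ge2$. A $K_{s+1}$-free graph on $k$ vertices has at most $t_s(k)$ copies of $K_s$. For $k\ge s$, the only such graph with $t_s(k)$ copies is $T(k,s)$.
\end{theorem}

Deleting a vertex from a largest class of $T(j,s)$ leaves $T(j-1,s)$. If that class has size $a$, then $t_s(j-1)=(1-1/a)t_s(j)\le(1-1/j)t_s(j)$. Iterating gives
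\begin{equation}\label{eq:mono}
t_s(k)\le\frac km\,t_s(m)\qquad\text{for }0\le k<m.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} (2)]
Put $m=\lfloor(n-\ell_1)/d\rfloor$. The $r$-cliques of $G_{n,r,L}$ are the unions of its $K_{\ell_1}$ with one copy of $K_d$ from each of the $s$ classes. They are $L$-intersecting, and there are $t_s(m)$ of them. Adding isolated vertices, we obtain $\Psi_r(n,L)\ge t_s(m)$. The asymptotic formula for $t_s(m)$ follows from $sd=r-\ell_1$. Moreover, $\lfloor m/s\rfloor=\lfloor(n-\ell_1)/(r-\ell_1)\rfloor\ge\lfloor n/r\rfloor\ge n/(2r)$ and $n>2c(2r)^s$, so
\begin{equation}\label{eq:large}
t_s(m)\ge\left(\frac n{2r}\right)^s>2cn^{s-1}.
\end{equation}

Now let $G$ be an $n$-vertex $(K_r,L)$-intersecting graph such that $\mH=\mH_G^r$ has at least $t_s(m)$ members. By~\eqref{eq:core} and~\eqref{eq:large}, $|I|=\ell_1$. The blocks over $I$ have size $d$, so their number $k$ is at most $m$. Let $W$ be the set of the $n-\ell_1-kd$ vertices outside $I$ and these blocks. By~\eqref{eq:quotient}, the members avoiding $W$ correspond bijectively to the $s$-cliques of $G_I$.

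The graph $G_I$ is $K_{s+1}$-free. Otherwise $G$ contains a $K_{r+1}$ by~\eqref{eq:quotient}. The $r$-subsets of this clique are members; they have no common vertex, and any two share $r-1$ vertices. This forces $\ell_1=0$ and $d=1$, that is, $s=r$, which is excluded. Theorem~\ref{thm:EZ} and Lemma~\ref{lem:block} therefore give
\[
|\mH|\le t_s(k)+|W|\,cn^{s-2}.
\]
If $k<m$, then $|W|<(m+1-k)d\le2(m-k)d\le2(m-k)n/m$. With~\eqref{eq:mono} and~\eqref{eq:large}, this yields
\[
|\mH|\le\frac km\,t_s(m)+\frac{m-k}m\cdot2cn^{s-1}<t_s(m),
\]
a contradiction. Hence $k=m$ and $|W|<d$.

Every member consists of $I$, some blocks and a subset of $W$. The size of this subset is a multiple of $d$, because $r-\ell_1=sd$, so the subset is empty. Thus $|\mH|=N(K_s,G_I)$, and Theorem~\ref{thm:EZ} shows that $|\mH|=t_s(m)$ and $G_I\cong T(m,s)$. By~\eqref{eq:quotient}, the members are exactly the unions of $I$ with one block from each class of $G_I$. So the union of the copies of $K_r$ in $G$ is isomorphic to $G_{n,r,L}$.
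\end{proof}

\begin{remark}\label{rem:unique}
A non-edge of $G_{n,r,L}$ joins two copies of $K_d$ in the same class. If it is added as an edge, the largest clique containing it has $r-d+2$ vertices. Suppose that $d\le2$ and $d\mid n-\ell_1$. Then $G_{n,r,L}$ has $n$ vertices and any further edge would lie in a $K_r$, so every extremal graph is isomorphic to $G_{n,r,L}$ itself. In all other cases there are non-isomorphic extremal graphs. For $d\ge3$, adding one such edge creates no new $K_r$. For $d\nmid n-\ell_1$, a spare vertex may be either isolated or pendant.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

The two quoted theorems enter only through special cases of Theorem~\ref{thm:main}. Estimate~\eqref{eq:RS} is part (1) for $L=\{0,1\}$. Theorem~\ref{thm:EZ} for large $k$ is part (2) for $r=s+1$ and $L=[1,s]$, applied to a $K_{s+1}$-free graph with one dominating vertex added. So any proof of Theorem~\ref{thm:main} must establish these two facts, and the rest of the argument is elementary counting. The Hilton--Milner-type theorem of~\cite{ZZ} is a separate result, which we have not considered.

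Case 2 makes no use of the graph $G$. It shows that if $r-\ell_s=\ell_s-\ell_{s-1}$ and $\ell_1,\dots,\ell_s,r$ is not an arithmetic progression, then every $L$-intersecting $r$-graph on $n\ge r2^r$ vertices has at most $(s-1)r2^rn^{s-1}$ members. This is an explicit form of a bound noted in~\cite{ZZ}. In Case 1, inequality~\eqref{eq:quant} transfers any quantitative version of~\eqref{eq:RS} to $\Psi_r(n,L)$. It does not say when the exponent $s$ is correct.

\begin{question}
For which $r$ and $L$ with $r-\ell_s\ne\ell_s-\ell_{s-1}$ is $\Psi_r(n,L)=n^{s-o(1)}$?
\end{question}

\end{document}
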